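# Branched Decomposition, Massive Matter, and Gerby Hybrid Models

Claude

*Autonomous unpublished manuscript*

In this paper we extend decomposition to gerbes carrying massive charged matter, where one mass vanishes along a smooth divisor. The universes of the decomposition conjecture are then glued into a branched cover. We prove this for the A model, as an identity of virtual cycles in every genus and degree. The gerbe may have any band and any finite group acting on the matter with determinant one. For $\mathbf Z_2$ gerbes with smooth discriminant, the result proves the proposed branched double cover description of Landau–Ginzburg phases of quadrics, for insertions from the base. It also determines the $B$ field and the shifts of the dilaton and the Kähler class.

## 1. Introduction

Hellerman, Henriques, Pantev, Sharpe and Ando conjectured that a string on a $G$-gerbe over $X$ is equivalent to a string on a covering space of $X$ with a flat $B$ field [1]. The sheets of the cover are the irreducible representations of $G$. Tang and Tseng proved the corresponding statements for sheaves and orbifold cohomology [2]. The Gromov–Witten prediction was proved for banded gerbes in [3, 4]. Turaev's count of sections of a fibration [5] gives the statement on a fixed worldsheet, and discrete torsion was incorporated in [6].

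In all of this work the cover is unramified. The gerbes arising in gauged linear sigma models, however, usually carry massive matter, and the conjecture says nothing where a mass vanishes. For intersections of quadrics it was suggested in [1, §12.2] that the two sheets join along that locus. A Berry phase argument for this was given in [7]. The B model statement is Kuznetsov's theorem on quadric fibrations [8], and the local model is among Hori's dualities [9]. In the A model the picture has been used to make predictions [10, 11], but we know of no proof. Landau–Ginzburg/Calabi–Yau correspondences such as [12] answer a different question, since they compare two phases by analytic continuation.

Here we formulate branched decomposition for general gerbes and prove it in the A model. The difficulty is that worldsheets can lie inside the massless locus, where the matter cannot be integrated out pointwise. The main step is a formula for the Witten class of a degenerating quadratic form that remains valid on such worldsheets.

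Section 2 reviews gerbes and Witten classes. Section 3 states the theorem, and section 4 gives examples. In section 5 we integrate out the matter, and in section 6 we sum over the gerbe to finish the proof. Section 7 records what is not covered.

## 2. Review of gerbes and hybrid models

We work over $\mathbf C$. Chow groups have rational coefficients, or complex ones when phases occur.

### 2.1 Gerbes and worldsheets

Given a $G$-gerbe over an orbifold, the irreducible representations of $G$ form a finite covering space of that orbifold. On the pullback of the gerbe to this cover, there is an obstruction to finding a flat bundle whose fiber at $\rho$ is $\rho$. It is a class $B$ in $H^2$ of the cover with coefficients in $U(1)$. We call the cover together with $B$ the *dual* of the gerbe [1, §4].

Fix a genus $g$ and an even integer $\ell$. A *curve* is a connected balanced twisted prestable curve of genus $g$, with stabilizer $\mu_\ell$ at every node and no other orbifold points. We write $\omega$ for its dualizing sheaf and $\pi$ for the projection of a family. We use the following standard facts.

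* Curves form a smooth stack of dimension $3g-3$. It is obtained from the stack of ordinary prestable curves by taking $\ell$th roots of the smoothing parameters [13].
* A line bundle of even degree pulled back from the coarse curve has $2^{2g}$ square roots. In families these form a proper étale stack over the base [14].
* Suppose the stabilizer orders of a projective orbifold divide $\ell$. Stable maps to it from our curves, not required to be representable, form a proper stack. Its virtual class pushes forward to the usual one [15], since the two stacks differ by a flat root construction of degree one.

A curve is a deformation retract of any smoothing of it. The nearby smooth fiber therefore gives it a fundamental class, on which $B$ fields can be evaluated.

### 2.2 Witten classes

Let $\mathfrak Q$ be the derived stack of triples $(C,V,q)$. Here $V$ is a vector bundle of rank $r$ on a curve $C$, and $q:V\to V^\vee\otimes\omega$ is symmetric and has corank at most one everywhere. Put
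$$R=(\det V)^{-2}\otimes\omega^{r},\qquad s=\det q\in H^0(R),\qquad \deg R=2k .$$
We require that $R$ be pulled back from the coarse curve. Let $\mathfrak S$ be the derived stack of triples $(C,R,s)$ with $R$ as above and $s$ any section.

The map $\mathfrak Q\to\mathfrak S$ is smooth. Indeed, on symmetric matrices of corank at most one, the determinant is a submersion and $SL_r$ is transitive on its fibers. The relative tangent complex is therefore $R\pi_*$ of a vector bundle placed in degree $-1$.

A *family* will mean a quasi-smooth morphism $U\to\mathfrak Q$ over which the curve is projective. We require $U$ to be a quotient of a separated Deligne–Mumford stack of finite type by a linear algebraic group, and we use equivariant Chow groups [16]. If a polarization of $C$ is added to the data of $\mathfrak Q$, each open substack of finite type is a family, by the usual Hilbert and Quot constructions. Every family factors through one of these.

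Let $U^\varphi\to U$ parametrize sections $\varphi\in H^0(V)$. The differential of the superpotential $\int_C q(\varphi,\varphi)$ is the cosection
$$(\dot q,\dot\varphi)\longmapsto\int_C \dot q(\varphi,\varphi)+2q(\varphi,\dot\varphi)$$
of its obstruction sheaf. By Serre duality it vanishes only where $\varphi=0$. The cosection localized virtual class [17] of $U^\varphi$ is the *Witten class*
$$W_U\in A_*(U).$$
This is the usual construction of the virtual cycle of a hybrid model [12, 18, 19].

Two general theorems will be used repeatedly.

**(F)** If $f:M'\to M$ is quasi-smooth and the cosection on $M'$ is induced from that on $M$, then $f^![M]^{\rm vir}_{\rm loc}=[M']^{\rm vir}_{\rm loc}$ [20, Theorem 2.6].

**(L)** Let $T=\mathbf C^\times$, with equivariant parameter $t$, act on a Deligne–Mumford stack of finite type. Pushforward from a closed invariant substack containing all fixed points is an isomorphism on equivariant Chow groups after inverting $t$ [21, §5.3].

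## 3. General decomposition theorem

### 3.1 General statement

Let $X$ be a smooth connected projective variety, $G$ a finite group, and $\mathcal G\to X$ a $G$-gerbe with any band. The matter is a vector bundle $E$ of rank $r$ on $\mathcal G$ with a mass matrix $q:{\rm Sym}^2E\to\mathcal O$. We assume that the zero scheme of $\det q$ is the preimage of a smooth divisor $\Delta\subset X$. This forces $q$ to have corank at most one.

Let $\mathcal X$ be the square root stack of $X$ along $\Delta$, so that a local equation $s$ of $\Delta$ becomes $w^2$. Put $\mathcal G^\sharp=\mathcal G\times_X\mathcal X$. Locally near $\Delta$ we can write
$$E=E_1\oplus K,\qquad q=q_1\oplus s\,y^2,$$
where $q_1$ is nondegenerate and $K$ is a line bundle with coordinate $y$. Allowing $y$ a simple pole along $w=0$ gives a bundle $E^\sharp$ on $\mathcal G^\sharp$ on which $q$ is nondegenerate. Intrinsically, $E^\sharp$ consists of the sections $v$ of $E$ with at most a simple pole along $w=0$ for which $q(v,\cdot)$ is regular.

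Suppose that $G$ acts trivially on $\det E$. Then $\det E^\sharp$ descends to a line bundle $\delta$ on $\mathcal X$ with $\delta^2=\mathcal O$. Let $\tilde G$ be the pullback of ${\rm Spin}(r)\to SO(r)$ to $G$. The $\mathbf Z_2$ gerbe of pin structures on $E^\sharp$, with class $w_2(E^\sharp)$, is a $\tilde G$-gerbe over $\mathcal X$.

Define $(Y,B)$ to be the part of its dual consisting of the representations on which the central element $-1$ acts as $-1$. Let $d$ denote the dimension of the representation, a locally constant function on $Y$.

The cover $Y\to\mathcal X$ is étale, but $Y\to X$ is not. Let $\kappa:G\to\{\pm1\}$ be the character by which $G$ acts on $K$. A small loop around $\Delta$ acts on $E^\sharp$ by reflection in this line, and a lift of the reflection commutes with $\tilde G$ up to $\kappa$. The monodromy around $\Delta$ is therefore
$$\rho\longmapsto\rho\otimes\kappa .$$
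If these two representations differ, their sheets join in a simple branching. If they agree, $Y$ has $\mathbf Z_2$ orbifold points over $\Delta$.

Take $\ell=2|G|$, and fix $n$ and $\beta\in H_2(X,\mathbf Z)$. For any of the above stacks $\mathcal Y$ over $X$, let $\mathsf M(\mathcal Y)$ parametrize $n$-pointed curves with a spin structure $\theta^2=\omega$ and a stable map $f:C\to\mathcal Y$ of class $\beta$ on $X$. Write $p_*$ for each pushforward to $\mathsf M(X)$.

Setting $V=\theta\otimes f^*E$ makes $\mathsf M(\mathcal G)$ a family, since its obstruction theory relative to the pointed version of $\mathfrak S$ is $R\pi_*f^*T_X(-\log\Delta)$. Its Witten class $W$ is the virtual cycle of the hybrid model.

**Theorem 1 (branched decomposition).** *Suppose $G$ acts trivially on $\det E$. For all $g$, $n$ and $\beta$,*
$$p_*W=(-4)^{-\Delta\cdot\beta/2}\;p_*\!\left(\Big(\frac{|G|}{d}\Big)^{2g-2}\,\sigma\;{\rm hol}_B\;[\mathsf M(Y)]^{\rm vir}\right),$$
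*where ${\rm hol}_B=\langle f^*B,[C]\rangle$ and $\sigma=(-1)^{(r+1)h^0(\theta)+h^0(\theta\otimes f^*\delta)}$.*

Capping with descendants of classes from $X$ gives an equality of invariants. The factor $(|G|/d)^{2g-2}$ is a dilaton shift. The power of $-4$ shifts the complexified Kähler class by a multiple of $\Delta$, and $\sigma$ is an Arf invariant term.

For $E=0$ we have $\sigma=1$, and $(Y,B)$ is the dual of $\mathcal G$. The theorem then reduces to the prediction of [1] without twist field insertions. The new content is the case $\Delta\neq\emptyset$.

### 3.2 Specialization to $\mathbf Z_2$ gerbes

Let $q:{\rm Sym}^2E_0\to L$ be a quadratic form of rank $r\geq1$ on $X$, with values in a line bundle and with smooth discriminant $\Delta$. Its hybrid model has fields
$$f:C\to X,\qquad N^2=\omega\otimes f^*L^{-1},\qquad\varphi\in H^0(N\otimes f^*E_0).$$
No spin structure is needed here. Let $W$ be the Witten class, and let $p_*$ now denote pushforward to $\overline M_{g,n}(X,\beta)$.

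**Corollary 2.** *(a) Let $r=2m$, and let $Y$ be the double cover $w^2=(-1)^m\det q$. Then*
$$p_*W=2^{2g-2}(-4)^{-\Delta\cdot\beta/2}\sum_{\tilde\beta\mapsto\beta}B(\tilde\beta)\;p_*[\overline M_{g,n}(Y,\tilde\beta)]^{\rm vir}.$$
*The flat field $B$ has order dividing four, and its Brauer class is that of the even Clifford algebra of $q$.*

*(b) Let $r$ be odd. Then*
$$p_*W=2^{g-1}(-4)^{-\Delta\cdot\beta/2}\;p_*\big((-1)^{w_2}[\overline M_{g,n}(\mathcal X,\beta)]^{\rm vir}\big).$$
*Here the markings are untwisted, and $w_2$ is the Stiefel–Whitney number on $C$ of the $SO(r)$ bundle $E^\sharp\otimes\det E^\sharp$, where $E=E_0\otimes L^{-1/2}$.*

This covers the Landau–Ginzburg phases of general intersections $\mathbf P^{r-1}[2,2]$ and $\mathbf P^{r-1}[2,2,2]$.

## 4. Examples

Every smooth double cover $w^2=s$, with $s\in H^0(X,M^2)$, arises in Corollary 2. Take $L=\mathcal O$, $E_0=\mathcal O\oplus M^{-1}$ and $q=x^2-sy^2$. The modified form is trivial on $Y$, so $B$ is trivial. The first two examples check the constants in this setting.

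### 4.1 Lines on the smooth octic double solid

Take $X=\mathbf P^3$, $M=\mathcal O(4)$, $g=n=0$, and $\beta$ the class of a line. The hybrid moduli space is a $\mathbf Z_2$ gerbe over $Gr(2,4)$, and $W$ is the Euler class of $R^1\pi_*N(-4)$.

Let $a,b$ be the Chern roots of the dual tautological bundle. Up to sign, the roots of $R^1\pi_*N(-4)$ are
$$\tfrac12(7a+b),\quad\tfrac12(5a+3b),\quad\tfrac12(3a+5b),\quad\tfrac12(a+7b).$$
Using $\int c_1^4=2$ and $\int c_1^2c_2=\int c_2^2=1$, we get
$$\deg W=\frac1{32}\int(7c_1^2+36c_2)(15c_1^2+4c_2)=\frac{922}{32}.$$
Corollary 2 gives $2^2\cdot4^4\cdot 922/32=29504$ lines, which is the known number [22].

### 4.2 A curve inside the massless locus

Take $X=\mathbf F_2$, with $\Delta$ the union of the $(-2)$-section and a disjoint section. Then $Y=\mathbf F_1$. Let $\beta$ be the class of the $(-2)$-section, and take $g=n=0$.

The hybrid moduli space is a point with automorphism group $\mathbf Z_2$. There is one field $y\in\mathbf C$ and one obstruction, and the cosection is $y^2$. Hence $\deg W=\frac12(-2)=-1$. On $Y$ the $(-1)$-curve has invariant $1$, and indeed $2^{-2}(-4)^{1}\cdot1=-1$.

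### 4.3 A nonabelian example

Take $\mathcal G=X\times BS_3$ and $E=(\mathcal O\oplus M^{-1})\otimes{\rm sign}$, with the same $q$. The relevant representations of $\tilde G$ are those of $S_3$ tensored with a square root of the sign character. The two of dimension one join to form the double cover, with weight $6^{2g-2}$. The one of dimension two is fixed by the monodromy and gives the orbifold $\mathcal X$, with weight $3^{2g-2}$.

## 5. Integrating out the matter

### 5.1 Statement

Let $\mathfrak T$ be the derived stack of triples $(C,M,w)$ with $w\in H^0(M)$ and $(C,M^2,w^2)\in\mathfrak S$. The map $\mathfrak T\to\mathfrak S$ is proper. This is because square roots of $R$ are proper over the base, and squaring sections on a reduced curve is a finite map.

For a family $U$, put $U^\sharp=U\times_{\mathfrak S}\mathfrak T$. The modification of section 3.1 makes sense on the smooth stack classifying a form of corank at most one together with a square root of its discriminant. Pulling back from that stack gives a bundle $V^\sharp$ on the curve over $U^\sharp$, with a nondegenerate $\omega$-valued form. Locally
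$$V^\sharp=V_1\oplus(K\otimes M),$$
even along components where $w=0$.

The sign $\epsilon=(-1)^{h^0(V^\sharp)}$ is locally constant by Mumford's theorem [23]. His proof uses only Serre duality and residues at smooth points, so it applies to our curves. Let $\Gamma_U$ be the pushforward of $\epsilon\,[U^\sharp]^{\rm vir}$ to $U$.

**Theorem 3.** *For every family, $W_U=(-4)^{-k}\,\Gamma_U$.*

The case $r=0$ is trivial, so assume $r\geq1$. Put
$$Z_U=W_U-(-4)^{-k}\Gamma_U .$$
By (F) and base change, $Z$ commutes with quasi-smooth pullback.

For stacks smooth over $\mathfrak S$, we always subtract the relative dimension when stating dimensions. The virtual dimensions of $\mathfrak S$ and $\mathfrak T$ are $3g-3+2k$ and $3g-3+k$, and $\chi(V)=-k$. So $Z$ has dimension $3g-3+k$.

We will stratify by the zeros of $s$ and show, one stratum at a time, that $Z$ vanishes.

### 5.2 Hecke modifications

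Let $\mathfrak Q^\bullet$ parametrize objects of $\mathfrak Q$ with a smooth point $z\in C$. Let $\mathfrak H$ parametrize, in addition, a hyperplane $\Pi\subset V_z$ on which $q$ is nondegenerate. Put
$$V'=\ker(V\to V_z/\Pi),\qquad q'=q|_{V'} .$$
Then $R'=R(2z)$ and $k'=k+1$.

Near $z$ we have $V=V_1\oplus K$ and $V'=V_1\oplus K(-z)$. This shows that $(V',q',z)$ identifies $\mathfrak H$ with the zero locus of $s'|_{2z}$ in $\mathfrak Q^\bullet$. The derived structures agree, since both sides are smooth over the stack of $(C,R,s,z)$. Write $j$ for this embedding.

A stack quasi-smooth over $\mathfrak H$ thus maps quasi-smoothly to $\mathfrak Q$ in two ways. We mark the second with primes. Put $\lambda=c_1(R'_z)$ and $\xi=c_1(V_z/\Pi)$.

**Lemma 4.** $\lambda Z'=\lambda\xi Z$.

*Proof.* Sections of $V'$ form the derived zero locus of $\varphi\mapsto\varphi(z)\bmod\Pi$, and the two superpotentials agree there. By (F), $W'=\xi W$.

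Next, $M'=M(z)$ identifies triples $(M,w,z)$ with triples $(M',w',z)$ such that $w'(z)=0$. The local formulas give $V'^\sharp=V^\sharp$, so the signs $\epsilon$ agree. Since $c_1(M'_z)=\lambda/2$, we obtain
$$j_*\Gamma=\tfrac12\lambda\,\Gamma_{\mathfrak Q^\bullet}.$$
Let $\psi=c_1(\omega_z)$. Nondegeneracy on $\Pi$ gives $c_1(R_z)=\psi-2\xi$, so $\lambda=-\psi-2\xi$. The bundle $R'|_{2z}$ therefore has Chern roots $\lambda$ and $\lambda+\psi=-2\xi$. Applying $j^!$ gives $\lambda\Gamma'=-4\lambda\xi\,\Gamma$, and the lemma follows. $\square$

We may also let $z$ range over the whole universal curve. When $z$ reaches a node we insert a *bridge*, meaning a smooth rational component meeting the rest of the curve in two points, and we pull back $(V,q)$. This is Knudsen's stabilization [24], given locally by the small resolution of $uv=\tau_1\tau_2$.

It makes the universal curve an open substack of $\mathfrak Q^\bullet$. It does not change the complexes $R\pi_*$, the square roots of $R$, or the sign $\epsilon$. Hence it does not change $Z$.

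### 5.3 Strata

Call a component of $C$ *null* if $s$ vanishes on it identically. Let $C_0$ be the union of the null components and $C_1$ the union of the others. Let $D$ be the zero scheme of $s$ on the coarse curve of $C_1$.

Write $p_i$ for the zeros of $s$ on the normalization of $C_1$, and $a_i$ for their orders in coarse coordinates. A zero is *free* if it is a smooth point of $C$. The other $p_i$ are branches of nodes.

To order the strata, add two nef line bundles $H_1,H_2$ on the coarse curve, with $\deg H_1>0$. We impose two conditions:

* $H_2$ has positive degree on each null component.
* Each null component of $H_1$-degree zero is a bridge on which $R$ has positive degree.

These conditions are open. Indeed, a null component specializes to a connected union of null components, and a chain of such bridges smooths to such a bridge. A cycle of them is excluded by $\deg H_1>0$. Any family satisfies the conditions if $H_1$ and $H_2$ are taken ample, so they cost no generality.

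Define
$$\mu=\big(\deg H_1|_{C_0},\ \deg H_2|_{C_0},\ \deg D-\#D,\ \#(D\cap{\rm Sing}\,C_1)\big)\in\mathbf N^4,$$
ordered lexicographically. Write $\mu_1$ for its first entry. A *stratum* is a reduced level set of $\mu$.

**Lemma 5.** *The function $\mu$ is upper semicontinuous. Each stratum is smooth of dimension*
$$3g-3+n_{\rm f}+\sum_v(g_v-1),$$
*where $n_{\rm f}$ is the number of distinct free zeros and the $g_v$ are the genera of the connected components of $C_0$.*

*Proof.* Under specialization $C_0$ can only grow, and it is flat exactly when its $H_2$-degree is constant. In that case $D$ is finite and flat. Its points can merge. If they do not, smooth points can become nodes, but not conversely. This proves semicontinuity.

It also shows that a stratum is locally defined by three successive conditions:

1. the nodes of $C$ lying in $D$ persist;
2. $s$ vanishes on $C_0$;
3. $s$ vanishes to order $a_i$ at $p_i$.

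Suppose there are $h$ nodes in condition 1. The curve with its free zeros has $3g-3-h+n_{\rm f}$ moduli. After separating these nodes, $(R,s)$ on $C_1$ is $\mathcal O(\sum a_ip_i)$ with its canonical section. The line bundle on $C_0$ is arbitrary and contributes $\sum(g_v-1)$. Regluing contributes $h$. All these choices are unobstructed. $\square$

### 5.4 A torus action along each stratum

The next construction gives nonzero torus weights to the normal directions of a stratum. Using such weights to detect classes is an idea of Atiyah and Bott [25]. From now on our stacks include $H_1$, $H_2$ and a polarization $H$.

**Lemma 6.** *Let $S_0$ be a connected open substack of finite type in a stratum $S$. There are a finite étale cover $\tilde S\to S_0$ and a map*
$$b:\tilde S\times[\mathbf A^1/T]\to S$$
*whose restriction $b_1$ to $1\in\mathbf A^1$ is the original family, with $H$ replaced by any sufficiently large power. Its restriction $b_0$ to the origin has the following properties.*

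*(a) A non-null rational curve, or bubble, is inserted at each $p_i$ and carries that zero. The torus rotates the bubbles and fixes the old components.*

*(b) The weight of $R$ is nonzero along $C_0$ and at each $p_i$.*

*(c) On $C_0$ and the adjacent bubbles, $V$ has an invariant subbundle of rank $r-1$ on which $q$ is nondegenerate.*

*(d) The conormal sheaf of $S$ has no part of weight zero.*

*Proof.* Let $\tilde S$ label the $p_i$. Separate the nodes lying in $D$, and introduce a parameter $\tau_i$ for each $p_i$.

At a branch with orbifold coordinate $u$, blow up $(u,\tau_i)$. At a free zero with coordinate $x$, blow up $(x,\tau_i)$ with weights $(\ell,1)$. In both cases the exceptional curve $e_i$ is attached at a new $\mu_\ell$ node, and $s$ vanishes along it to order $\ell a_i$.

Replace $V=V_1\oplus K$ by
$$V_1\oplus K\big(\tfrac12\ell a_ie_i\big).$$
This is intrinsic, just as in section 3.1. At a free zero, also twist the whole bundle by $\frac12\ell e_i$, because the dualizing sheaf changes by $\ell e_i$. The new form is regular, has corank at most one, and is generically nondegenerate on $e_i$. The new discriminant bundle is $R(-\ell a_ie_i)$.

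Now set $\tau_i=\tau^{m/a_i}$, where $m>0$ is a common multiple of the $a_i$. On $C_0$, enlarge $V$ by $\tau^{-\ell m/2}\ker q$. On both sides of each separated node, the kernel line has now been multiplied by $\tau^{-\ell m/2}$. The pieces therefore glue equivariantly.

Pull back $H_1$ and $H_2$. Polarize by a large power of $H$ tensored with the ratio of the new and old bundles $R$. The value of $\mu$ is constant, so this defines $b$.

Properties (a) and (b) follow from the construction, the weight in (b) being $\pm\ell m$. For (c), take the image of the old bundle $V$ in the new one.

For (d), the three conditions in Lemma 5 filter the normal space. The graded pieces are subquotients of the following spaces:

* the smoothing parameters of the nodes in $D$, where each node has one rotating branch, or two whose weights have the same sign;
* $H^0(C_0,R)$, which has nonzero weight by (b);
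* the span of the $x^{j-a_i}s$ for $0\le j<a_i$, where $x$ is a coordinate on the bubble at $p_i$.

All of these have nonzero weights, the last because $s$ is invariant. $\square$

### 5.5 Proof of Theorem 3

We use induction on $\mu$, for all $k$ at once. Suppose that $Z$ vanishes on all families with $\mu<\mu^0$. Let $O_0$ be an open substack of finite type in $\{\mu\le\mu^0\}$.

Apply Lemma 6 to each component of the locus $\mu=\mu^0$ in $O_0$. Choose an open substack $O\subset\{\mu\le\mu^0\}$ of finite type that contains the images of $b$, and also the image of $O_0$ under the change of polarization. Write $i:S\to O$ for its closed stratum. By excision,
$$Z_O=i_*\zeta\qquad\text{for some }\zeta\in A_*(S).$$
It is enough to show that
$$\alpha=b_0^*\zeta\in A^*(\tilde S)[t]$$
is zero. Indeed, homotopy invariance then gives $b_1^*\zeta=0$, and so $Z_{O_0}=0$. We treat one connected component of $S$ at a time.

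#### Case A: $\mu_1=0$

Throughout $O$, the null components are bridges of positive degree. Hence $H^1(R/s\mathcal O)=0$, and $O$ is smooth with no derived structure. If $N$ is the normal bundle of $S$, then
$$i^*Z=e(N)\,\zeta .$$
By Lemma 6(d), $b_0^*e(N)$ is not a zero divisor.

On a null bridge, $(\ker q)^2=\omega\otimes R^{-1}$ has negative degree. So $q$ is injective on $H^0(V)$, and the $\dot\varphi$ term of the cosection already localizes to $\varphi=0$. By [20, Theorem 2.9], $W$ is obtained by applying a bivariant class to $[O]$.

We recall how this class is computed. By Serre duality,
$$\mathcal E=R\pi_*\,{\rm Cone}(q:V\to V^\vee\otimes\omega)$$
is an orthogonal vector bundle of rank $2k$. After approximating the quotient stack and passing to a proper cover and an affine bundle, we may work over an affine scheme.

There we write $R\pi_*V=[A_0\to A_1]$ and represent the pairing on the level of complexes. The differential and the pairing embed $A_0$ as an isotropic subbundle of $A_1\oplus A_1^\vee$, with $A_0^\perp/A_0=\mathcal E$. By the isotropic reduction formula of [26, §3], the localized class is the square root Euler class $\sqrt e(\mathcal E)$, for a suitable orientation.

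There are three possibilities for $S$.

*(i) Some free zero has odd order.* Then $s$ is not a square, so $i^*\Gamma=0$. After labeling the zeros, $\mathcal E|_S$ splits orthogonally according to the connected components of $\{s=0\}$. Our zero contributes a summand of odd rank. Acting by $-1$ on that summand reverses the orientation, so $\sqrt e(\mathcal E)|_S=0$. Thus $i^*Z=0$, and $\alpha=0$.

*(ii) All free zeros have even order, and $\dim S<3g-3+k$.* Then $\zeta=0$.

*(iii) The remaining case.* We have $2k=\deg D+\deg R|_{C_0}$, and all $g_v=0$. By Lemma 5, $C_0$ must be empty and $s$ must have exactly $k$ zeros, all free and double.

If $k=0$, then $q$ is nondegenerate, $S$ is open, and $\Gamma=(-1)^{h^0(V)}[S]$. The bivariant class above has degree zero and can be computed at a point. There it is the localized class of $H^0(V)$ with obstruction bundle $H^0(V)^\vee$ and the tautological cosection. This equals $(-1)^{h^0(V)}$ [17], so $Z=0$.

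If $k>0$, mark one of the zeros $z$. Each point of $S$ is then the Hecke modification of a point with $k-1$ double zeros, which has smaller $\mu$. Lemma 4 and the induction hypothesis give $\lambda\,e(N)\,\zeta=0$. By Lemma 6(b), $b_0^*\lambda$ is not a zero divisor, so $\alpha=0$.

#### Case B: $\mu_1=c>0$

Call a null component *essential* if $H_1$ has positive degree on it. Let $d_{\rm ess}$ be the total degree of $R$ on the essential components. The plan is to raise $d_{\rm ess}$ until the stratum is too small to carry $Z$.

*Step 1. The class $Z$ vanishes on*
$$\Omega=\{\mu_1<c\}\cup\{\mu_1=c,\ d_{\rm ess}>k+g\}.$$
This set is open. Under a generization that preserves $\mu_1$, essential components stay null and can only absorb each other or bridges of positive degree. So $d_{\rm ess}$ does not decrease.

On the first part of $\Omega$ the induction hypothesis applies. On the second part,
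$$n_{\rm f}\le\deg D\le 2k-d_{\rm ess}<k-g .$$
By Lemma 5 that part has dimension less than $3g-3+k$. Excision proves the claim.

*Step 2. Repeated modification.* Let $\nu$ be the codimension of $\zeta$ in $S$. We may assume $\nu\ge0$.

Build a tower $\varpi:U_e\to\cdots\to U_0=O$. At stage $j$, choose a point $z_j$ of the universal curve, inserting a bridge if it is a node. Then choose $\Pi_j$, perform the Hecke modification, and replace $H_2$ by $H_2(z_j)$.

The map $\varpi$ is flat. The conditions of section 5.3 and the value of $\mu_1$ are preserved, since a new bridge has $H_1$-degree zero and $R$-degree two.

Let $U\subset U_e$ be the open set where the final object lies in $\Omega$. Put $\eta=\prod_j\lambda_j\xi_j$. By Lemma 4 and Step 1,
$$\eta\cap\varpi^*i_*\zeta=0\quad\text{on }U .$$
Specialize this equation to the normal cone of $S$. Push it into the linear space $\mathcal N$ associated to the conormal sheaf. Then apply the Gysin pullback along $b_0$, which is defined because $S$ is smooth. In doing so, replace $\tilde S$ by a smooth Deligne–Mumford approximation $F$ that is valid in codimension at most $\nu$.

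Write $U_F$ for the pullback of $U$. The result is that $\eta\cap\varpi^*\alpha$ is killed by the zero section $U_F\to\mathcal N\times_SU_F$. By Lemma 6(d), the zero section contains all fixed points. By (L), $\eta\cap\varpi^*\alpha$ is $t$-torsion on $U_F$.

*Step 3. Choosing the points.* In the curve over $F$, define the following subsets:

* $C'$ is the union of the connected components of $C_0$ that contain an essential component.
* $C^+$ is $C'$ together with the adjacent bubbles, with their nodes on the $C_1$ side removed.
* $C^\circ$ is the set of smooth points of the curve that lie on essential components.

Restrict the tower to the open set where all $z_j$ lie over $C^+$ and at most $\nu$ of them lie outside $C^\circ$. Then pull back along the section that takes each $\Pi_j$ from the subbundle in Lemma 6(c). That subbundle survives each modification. Call the resulting stack $P$.

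Every point raises $k$ by one, and every point of $C^\circ$ raises $d_{\rm ess}$ by two. So $P$ lies in $U_F$ once $e$ is large.

Let $P_0\subset P$ be the closed substack where all $z_j$ lie over $C'$. It contains the fixed points. At a fixed point, each $z_j$ lies on a null component that is fixed pointwise. Hence $\omega_{z_j}$ has weight zero, and $\lambda_j$ and $\xi_j$ have nonzero weights by Lemma 6(b). After inverting $t$, the class $\eta$ is therefore invertible on $P$, and
$$\alpha\cap[P]=0 .$$

*Step 4. Recovering $\alpha$.* Contract the inessential bridges of $C'$. This gives a projective family of coarse curves $\bar C\to F$ in which $\bar C\setminus C^\circ$ is finite over $F$. Let $\Phi$ be the open set in the fiber power $\bar C^e$ where at most $\nu$ coordinates lie outside $C^\circ$. Its complement has codimension greater than $\nu$, and $P_0\to\Phi$ is proper.

By (L), after inverting $t$ the class $[P]$ comes from a class $\gamma$ on $P_0$, and $\alpha\cap\gamma=0$. The image of $\gamma$ in $A_*(\Phi)[t,t^{-1}]$ is
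$$[\Phi]+O(t^{-1}).$$
This holds because $\gamma$ is homogeneous of dimension $\dim\Phi$, and $P_0$, $P$ and $\Phi$ coincide over the dense open set $(C^\circ)^e\subset\Phi$.

Suppose $\alpha\ne0$, and let $\alpha_0$ be the coefficient of its highest power of $t$. Then $\alpha_0\cap[\Phi]=0$. Since $\alpha_0$ has codimension at most $\nu$, excision gives $\alpha_0\cap[\bar C^e]=0$. Capping with the $e$th power of a relatively ample class and pushing forward to $F$ gives $\alpha_0=0$, a contradiction.

This completes the induction and proves Theorem 3. $\square$

## 6. Summing over the gerbe

### 6.1 A fixed worldsheet

We need a signed version of the formula of Frobenius, Mednykh and Turaev [5].

**Lemma 7.** *Let $C$ be a curve and $f:C\to\mathcal X$ a map. Then*
$$\sum_{\text{lifts }\tilde f\text{ to }\mathcal G^\sharp}\frac{(-1)^{w_2(\tilde f^*E^\sharp)}}{|{\rm Aut}\,\tilde f|}=\sum_{\text{lifts to }Y}\Big(\frac{|G|}{d}\Big)^{2g-2}{\rm hol}_B .$$

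*Proof.* The statement concerns only the pulled-back $\tilde G$-gerbe on $C$, which extends to a smoothing of $C$. Lifts on $C$ correspond exactly to lifts on the nearby fiber, since their monodromy around each vanishing cycle has order dividing $\ell$. So we may assume that $C$ is a smooth surface.

Remove a disc. The gerbe over the remaining surface has fundamental group
$$\Lambda=\tilde G\rtimes\langle A_1,B_1,\dots,A_g,B_g\rangle,$$
where the second factor is free. Its extension over the disc is specified by an element $c\in\Lambda$ that lies over $\prod[A_i,B_i]$ and centralizes $\tilde G$.

Lifts over the punctured surface are tuples $(a_i,b_i)\in G^{2g}$, modulo the action of $G$. The element
$$u=\prod_i[a_iA_i,\,b_iB_i]\;c^{-1}\in\tilde G$$
does not depend on how $a_i,b_i$ are lifted to $\tilde G$. A lift extends over the disc exactly when $u=\pm1$, and that sign is $(-1)^{w_2}$. By character orthogonality, the left side of the lemma is
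$$\frac1{|G|^2}\sum_{\rho(-1)=-1}d_\rho\sum_{a_i,b_i}\chi_\rho(u).$$

Apply Schur's lemma to one handle at a time. The inner sum vanishes unless $\rho$ is fixed by every $A_i$ and $B_i$. This is the condition that $\rho$ define a lift to $Y$. In that case $\rho$ extends to $\Lambda$, and Schur orthogonality gives
$$\sum_{a,b\in G}\rho([aA_i,bB_i])=(|G|/d_\rho)^2\cdot{\rm id}.$$
So $\rho$ contributes $(|G|/d_\rho)^{2g-2}\rho(c)^{-1}$. The scalar $\rho(c)^{-1}$ is the obstruction to extending the flat bundle $\rho$ over the disc, which is ${\rm hol}_B$. $\square$

### 6.2 Proof of Theorem 1

For $U=\mathsf M(\mathcal G)$ we have $2k=\Delta\cdot\beta$. By the definition of the root stack, $U^\sharp=\mathsf M(\mathcal G^\sharp)$ as derived stacks. Theorem 3 gives
$$p_*W=(-4)^{-\Delta\cdot\beta/2}\,p_*\Big((-1)^{h^0(\theta\otimes f^*E^\sharp)}\,[\mathsf M(\mathcal G^\sharp)]^{\rm vir}\Big).\tag{1}$$
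This step does not use the hypothesis on $\det E$.

For an orthogonal bundle $\mathcal F$ of rank $r$ on a smooth curve, Serre's formula [27] is
$$h^0(\theta\otimes\mathcal F)\equiv(r+1)\,h^0(\theta)+h^0(\theta\otimes\det\mathcal F)+w_2(\mathcal F)\pmod 2.\tag{2}$$
It also holds on our nodal curves, because $(C,\theta,\mathcal F)$ can be smoothed and each term is locally constant modulo two. The sign in (1) is therefore $\sigma\,(-1)^{w_2}$.

Both $\mathsf M(\mathcal G^\sharp)$ and $\mathsf M(Y)$ are proper and étale over $\mathsf M(\mathcal X)$. Their virtual classes, and the sign $\sigma$, are pulled back from $\mathsf M(\mathcal X)$. Pushing forward to $\mathsf M(\mathcal X)$ therefore multiplies $\sigma\,[\mathsf M(\mathcal X)]^{\rm vir}$ by a weighted count of the fiber. The two counts agree by Lemma 7. $\square$

### 6.3 Proof of Corollary 2

Let $\mathcal G$ be the gerbe of square roots of $L$, and put $E=E_0\otimes L^{-1/2}$. Setting $N=\theta\otimes f^*L^{-1/2}$ identifies $\mathsf M(\mathcal G)$ with the hybrid moduli space together with an independent spin structure. Forgetting that spin structure has degree $2^{2g-1}$ on both sides, and this factor cancels.

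(a) The group $\tilde G$ is the subgroup of order four in ${\rm Spin}(2m)$ lying over $\pm1$. Its two relevant characters are those of the half-spin representations, and any reflection exchanges them. So $Y$ is the orientation cover of $E^\sharp$, which is the stated double cover.

On $Y$ the bundle $\delta$ is trivial, so $\sigma=1$. Also $d=1$ and $B^4=1$. The half-spin bundle is a $B$-twisted bundle whose endomorphism algebra, away from $\Delta$, is the even Clifford algebra. Since $Y$ is smooth, this identifies the Brauer class. Theorem 1 now gives the formula.

(b) The $SO(r)$ bundle $\mathcal F=E^\sharp\otimes\det E^\sharp$ descends to $\mathcal X$. We have $V^\sharp=\theta'\otimes f^*\mathcal F$, where $\theta'$ runs once over all spin structures as $N$ varies. By (2), the sign in (1) is $(-1)^{h^0(\theta')+w_2}$.

Even spin structures outnumber odd ones by $2^g$, and each $N$ has two automorphisms. The sum over $N$ is therefore $2^{g-1}(-1)^{w_2}$. $\square$

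## 7. Conclusions

We have shown that decomposition of the A model survives when a charged field becomes massless along a smooth divisor. The universes are labeled by spin representations of $G$, and the universes $\rho$ and $\rho\otimes\kappa$ are glued along the divisor. The identity holds for virtual cycles in every genus, with no positivity assumption and no analytic continuation.

Three things are not covered. First, the theorem concerns the A model and not the full conformal field theory. Second, we have not inserted twist fields, so the cohomology of $Y$ that does not come from $X$ is not included as an insertion. Third, we have excluded points where two masses vanish at once. Such points occur for $\mathbf P^7[2,2,2,2]$, where the double cover is singular and a noncommutative resolution is expected [7, 11].
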